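\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Rates for Trimmed Bregman Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trimmed Bregman clustering fits $k$ centers to a fraction $h$ of an $n$-sample. Br\'echeteau, Fischer and Levrard proved that its excess distortion is $O(1/\sqrt n)$ for large $n$, under a moment condition and a non-degeneracy condition. We remove both conditions and obtain the rate $\sqrt{k\log k/n}$, for every $n$ and with exponentially small failure probability. The bound tolerates adversarial corruption. It is dimension-free for bounded data, and for arbitrary data in the case of trimmed $k$-means. We then prove that, for fixed $h$, the dimension-free minimax rate of Bregman clustering is exactly $\min\{1,\sqrt{k\log k/n}\}$. The logarithm is needed even for ordinary $k$-means, where constant accuracy requires $\Omega(k\log k)$ observations. Along the way we determine the Rademacher complexity of maxima of $k$ linear forms.
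\end{abstract}

\section{Introduction}

Center-based clustering summarizes a distribution $P$ by a codebook $\cb=(c_1,\dots,c_k)$, chosen so that a typical point is close to one of the $c_j$. Measuring closeness by a Bregman divergence $d_\phi$ gives a family of methods that contains $k$-means and shares its centroid structure \cite{Ban}. A few remote observations can ruin any of them. A classical remedy \cite{CGM} lets each codebook ignore the fraction $1-h$ of the mass that it fits worst. This defines the trimmed distortion $R_h$. The statistical question is then the size of the excess distortion $R_h(\hat\cb)-R^*_{k,h}$, where $\hat\cb$ is computed from $n$ observations and $R^*_{k,h}$ is the best value attainable with $k$ centers.

The reference result is due to Br\'echeteau, Fischer and Levrard \cite[Theorem 11]{BFL}. They work in $\R^d$ with a $\mathcal C^2$ function $\phi$, and assume that $P\|u\|^p<\infty$ for some $p\ge2$ and that $R^*_{k-1,h}>R^*_{k,h}$. For $n$ large enough, they prove that an empirical minimizer satisfies
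\begin{equation}\label{eq:old}
R_h(\hat\cb)-R^*_{k,h}\le C_P(1+\sqrt x)/\sqrt n
\end{equation}
with probability at least $1-n^{-p/2}-2e^{-x}$. Their constant depends on $d$, on $k$ and on the mass of the lightest cluster. Other results on Bregman clustering include \cite{Fis,Paul}.

The dependence on $k$ has mostly been studied for untrimmed $k$-means in the unit ball of a Hilbert space. There the bound $k/\sqrt n$ of \cite{BDL} was lowered to $\sqrt{k/n}$ times logarithmic factors in \cite{FMN}, and such bounds were extended to heavy tails in \cite{KKZ}. Appert and Catoni \cite{AC} obtained $\log(n/k)\sqrt{k\log k/n}$, and Cohen-Addad, Lattanzi and Schwiegelshohn \cite{CLS} obtained $\sqrt{k\log k/n}$. To our knowledge the best lower bound is still the $\sqrt{k/n}$ of Bartlett, Linder and Lugosi \cite{BLL}. General divergences lead to the class of maxima of $k$ linear forms. The best bound we know on its Rademacher complexity is $\log(n/k)\sqrt{k\log k/n}$. It is due to Zhivotovskiy, following \cite{AC}, and is recorded in \cite{AK}.

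Section \ref{sec:setting} defines the trimmed distortion and a local scale of $\phi$ that takes the place of moments.

Section \ref{sec:results} states the results. Theorem \ref{thm:main} extends \eqref{eq:old} to all distributions and all sample sizes, with rate $\sqrt{k\log k/n}$. It rests on Theorem \ref{thm:max}, which removes the factor $\log(n/k)$ for maxima of linear forms. Theorem \ref{thm:minimax} shows that no estimator has a better rate, in any regime of $n$ and $k$. Theorem \ref{thm:kmeans} shows that $\sqrt{k/n}$ is not a valid bound even for $k$-means, so that the logarithm in \cite{CLS} cannot be removed.

Sections \ref{sec:proofs2} and \ref{sec:proofs3} contain the proofs. The intermediate results, including the algebraic construction behind the lower bounds, are proved in Section \ref{sec:tech}. Throughout, $C$ and $c$ denote positive absolute constants.

\section{Trimmed distortion and local scale}\label{sec:setting}

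\subsection{Bregman divergences on a bounded set}

Let $H$ be a separable Hilbert space of dimension $d\le\infty$, let $\Omega\subset H$ be convex, and let $\phi:\Omega\to\R$ be convex and $\mathcal C^1$. Set
\[
d_\phi(x,y)=\phi(x)-\phi(y)-\langle\nabla\phi(y),x-y\rangle\ge0,\qquad d_\phi(x,\cb)=\min_{j\le k}d_\phi(x,c_j).
\]
Expanding the definition gives the three-point identity
\begin{equation}\label{eq:three}
d_\phi(x,y)=d_\phi(x,z)+d_\phi(z,y)+\langle\nabla\phi(z)-\nabla\phi(y),x-z\rangle .
\end{equation}

\begin{definition}
Let $K$ be a bounded Borel set and $\delta>0$, with $K^\delta:=K+\bar B(0,\delta)\subset\Omega$. Put
\[
\Gamma=\sup_{x\in K^\delta,\,y\in K}d_\phi(x,y),\qquad \kappa=1+\frac{\diam K}{\delta},\qquad \Lambda=\kappa^2\Gamma .
\]
We call $\Lambda$ the scale of $(K,\delta)$.
\end{definition}

For $\phi=\|\cdot\|^2$ and $\delta=\diam K$ we have $\Lambda\le16(\diam K)^2$. The next lemma says that a center which fits one point of $K$ fits all of $K$, wherever this center lies.

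\begin{lemma}\label{lem:harnack}
For all $z\in K$ and $y\in\Omega$,
\[
\|\nabla\phi(y)-\nabla\phi(z)\|\le\frac{\Gamma+d_\phi(z,y)}{\delta},\qquad \sup_{x\in K}d_\phi(x,y)\le\kappa\big(\Gamma+d_\phi(z,y)\big).
\]
\end{lemma}

\subsection{Trimming as truncation}

We write $Pf$ for the integral of $f$ against a probability $P$ on $\Omega$. For $h\in(0,1]$, the trimmed distortion of \cite{BFL} is
\[
R_h(\cb)=\inf\big\{P\big(\tau\,d_\phi(\cdot,\cb)\big)\;:\;0\le\tau\le1,\ P\tau=h\big\},\qquad R^*_{k,h}=\inf_{\cb\in\Omega^k}R_h(\cb).
\]
The choice $h=1$ is untrimmed clustering. An \emph{empirical minimizer} is a minimizer of the same criterion with $P$ replaced by the empirical measure of the data. We do not need $R^*_{k,h}$ to be attained. The following is a form of the Rockafellar--Uryasev formula \cite{RU}.

\begin{lemma}\label{lem:dual}
For every $t\ge0$, $R_h(\cb)\ge P(d_\phi(\cdot,\cb)\wedge t)-(1-h)t$. If $P(d_\phi(\cdot,\cb)\le T)\ge h$, equality holds for some $t\in[0,T]$.
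\end{lemma}

\section{Theoretical results}\label{sec:results}

\subsection{Convergence without moment assumptions}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$, and set $\beta=h\wedge(1-h)$.

\begin{theorem}\label{thm:main}
Let $(K,\delta)$ have scale $\Lambda<\infty$, and assume that $\eta:=P(\Omega\setminus K)\le\beta/8$. Let $n,k\ge1$, $x>0$ and $0\le\varepsilon\le\beta/4$. With probability at least $1-e^{-x}-e^{-\beta n/24}\1_{\eta>0}$, the following holds. If at most $\varepsilon n$ observations are replaced by arbitrary points of $\Omega$, then every empirical minimizer $\hat\cb$ satisfies
\[
R_h(\hat\cb)-R^*_{k,h}\le C\Lambda\left(\sqrt{\frac{k\log(2k)+x}{n}}+\min\Big\{\eta,\sqrt{\frac{\eta\,d\,k\log(2k)}{n}}\Big\}+\varepsilon\right).
\]
If $\Omega=H$ and $\phi=\|\cdot\|^2$, the middle term can be omitted.
\end{theorem}

For $d=\infty$ the minimum is read as $\eta$. The dimension thus plays no role when $P(K)=1$. For trimmed $k$-means it plays no role for any $P$, and the constant is the squared diameter of any set of mass $1-\beta/8$. The term in $\varepsilon$ concerns the distortion only. It does not prevent a single center from escaping to infinity, as in the breakdown examples of \cite{BFL}.

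Suppose now, as in \cite{BFL}, that $d<\infty$ and that the closed convex hull $F_0$ of the support of $P$ lies in the interior of $\Omega$. Taking $K=F_0\cap\bar B(0,r)$ with $r$ large and $\delta$ small gives $\Lambda<\infty$ by compactness. This yields the following improvement of \eqref{eq:old}.

\begin{corollary}\label{cor:main}
Let $d<\infty$, $h<1$ and $F_0\subset\mathring\Omega$. There is a constant $C_P$, depending only on $P$, $\phi$, $h$ and $d$, such that for all $n,k\ge1$ and $x>0$, with probability at least $1-e^{-x}-e^{-\beta n/24}$,
\[
R_h(\hat\cb)-R^*_{k,h}\le C_P\sqrt{\frac{k\log(2k)+x}{n}} .
\]
\end{corollary}

The main ingredient of Theorem \ref{thm:main} is the next bound, in which $\sigma_1,\dots,\sigma_n$ are independent uniform signs.

\begin{theorem}\label{thm:max}
For all $x_1,\dots,x_n$ in the unit ball of a Hilbert space,
\[
\E\sup_{\|w_1\|,\dots,\|w_k\|\le1}\ \sum_{i=1}^n\sigma_i\max_{j\le k}\langle x_i,w_j\rangle\le C\sqrt{nk\log(2k)} .
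\]
\end{theorem}

The proof is a chaining argument with mutual information, in the line of \cite{AAV,ZTL,Liu}. The links of the chain are chosen by penalized minimization, an idea also found in \cite{vH}. Here this choice makes the chain a martingale with sub-Gaussian increments. As a result, the cost $\log k$ of identifying the best index $j$ is paid once and not at every scale.

\subsection{Minimax lower bounds}

For a convex function $\phi$ on $\R^d$, define
\[
\mathcal M_{n,k,h}(\phi)=\inf_{\hat\cb}\ \sup_P\ \E\big[R_h(\hat\cb)-R^*_{k,h}\big].
\]
The infimum is over all estimators based on $n$ observations, which may depend on $\phi$. The supremum is over distributions on the unit ball. Let $\Phi$ be the set of convex $\mathcal C^1$ functions on $\R^d$, for any $d$, such that $\|\nabla\phi\|\le1$ on $\bar B(0,2)$.

\begin{theorem}\label{thm:minimax}
For all $n,k\ge1$ and $h\in(0,1]$,
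\[
c\,\min\Big\{h,\sqrt{\frac{h\,k\log(2k)}{n}}\Big\}\le\sup_{\phi\in\Phi}\mathcal M_{n,k,h}(\phi)\le C\min\Big\{h,\sqrt{\frac{k\log(2k)}{n}}\Big\}.
\]
The upper bound is achieved by empirical minimization. The lower bound holds with a $\mathcal C^\infty$ strictly convex $\phi$, which depends on $n$, $k$ and $h$.
\end{theorem}

For $h\ge1/2$ the two sides agree up to an absolute constant. It follows that Theorem \ref{thm:max} is sharp. Indeed, let $\mathfrak R(n,k)$ be the largest possible value of its left-hand side. The proof of Theorem \ref{thm:main} gives $\mathcal M_{n,k,1}(\phi)\le C\,\mathfrak R(n,k+1)/n$ for $\phi\in\Phi$. Hence $\mathfrak R(n,k)$ is of order $\min\{n,\sqrt{nk\log k}\}$ for all $k\ge2$.

The logarithm is already present for the squared Euclidean distance.

\begin{theorem}\label{thm:kmeans}
Let $k\ge1$ and $h\in(0,1]$. If $nh\le c\,k\log(2k)$ and $d$ is large enough, then $\mathcal M_{n,k,h}(\|\cdot\|^2)\ge c\,h$.
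\end{theorem}

Thus the number of observations needed to learn $k$-means on the unit ball, to a small constant accuracy, is of order exactly $k\log k$. No bound of the form $o(\sqrt{\log k})\sqrt{k/n}$ can hold uniformly in $n$ and $d$. A factor $\log k$ is known to be necessary in the VC dimension of $k$-fold unions \cite{EA,AK}. Those examples come with no dimension-free margin, and their sets need not be good clusters, so we use a different construction.

Two gaps remain. For the particular function $\phi=\|\cdot\|^2$ and $n$ much larger than $k\log k$, we do not locate the rate between $\sqrt{k/n}$ and $\sqrt{k\log k/n}$. Also, the bounds of Theorem \ref{thm:minimax} can differ by a factor $\sqrt h$ when $h\to0$.

\section{Proofs for Section \ref{sec:setting}}\label{sec:proofs2}

\subsection{Proof of Lemma \ref{lem:harnack}}
Apply \eqref{eq:three} with $x=z+\delta v$, where $\|v\|=1$. Since $d_\phi(x,y)\ge0$, we get
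\[
\delta\langle\nabla\phi(y)-\nabla\phi(z),v\rangle\le\Gamma+d_\phi(z,y).
\]
This is the first bound. Inserting it in \eqref{eq:three} with $x\in K$ gives the second. \qed

\subsection{Proof of Lemma \ref{lem:dual}}
Let $f=d_\phi(\cdot,\cb)$. For $0\le\tau\le1$ we have $f\wedge t\le\tau f+(1-\tau)t$, and integration gives the inequality. Now let $t\le T$ be the smallest $h$-quantile of $f$. There is a $\tau$ with $P\tau=h$ that equals $1$ on $\{f<t\}$ and $0$ on $\{f>t\}$. For this $\tau$ equality holds pointwise. \qed

\section{Proofs for Section \ref{sec:results}}\label{sec:proofs3}

\subsection{Intermediate results}

We use three standard facts on empirical processes; see \cite{BLM}, and \cite{BEHW} for the VC dimension of intersections. Here $P_n$ is the empirical measure of $X_1,\dots,X_n$.
\begin{itemize}
\item[(F1)] Let $\mathcal F$ be a separable class of $[0,T]$-valued functions that contains $0$, and let $Z=\sup_{\mathcal F}|(P-P_n)f|$. Then $\E Z\le\frac4n\E\sup_{\mathcal F}\sum_i\sigma_if(X_i)$, and $Z\le\E Z+T\sqrt{x/(2n)}$ with probability at least $1-e^{-x}$.
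\item[(F2)] Composing all $f\in\mathcal F$ with one $L$-Lipschitz map multiplies $\E\sup_{\mathcal F}\sum_i\sigma_if(x_i)$ by at most $L$.
\item[(F3)] If $A$ ranges over the intersections of $k$ sets from a class of VC dimension $v\ge1$, then $\E\sup_A|\sum_{i\le N}\sigma_i\1_A(x_i)|\le C\sqrt{Nvk\log(2k)}$.
\end{itemize}

Theorem \ref{thm:max} relies on the classical optimality conditions of rate-distortion theory \cite{Csi}, in the following form. We write $I(\cdot\,;\cdot)$ for mutual information and $\|v\|_A^2=\langle v,Av\rangle$.

\begin{lemma}\label{lem:rd}
Let $V$ be a random vector with finitely many values in a Euclidean space, and let $A$ be positive definite. Among all finitely valued random vectors $U$ coupled with $V$, there is one that minimizes $I(V;U)+\E\|V-U\|_A^2$ and satisfies
\[
\E\big[e^{\langle\lambda,V-U\rangle}\mid U\big]\le e^{\langle\lambda,A^{-1}\lambda\rangle/4}\quad\text{for all }\lambda .
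\]
In particular $\E[V\mid U]=U$.
\end{lemma}

For the lower bounds, a \emph{$\nu$-sample} from $Q$ means i.i.d.\ points $Y_1,\dots,Y_N$ with law $Q$, where $N$ is an independent Poisson variable of mean $\nu$. The key fact is that $k$-means can overfit a sample of size $k\log k$ by a constant.

\begin{proposition}\label{prop:overfit}
There is an absolute constant $\gamma_0>0$ such that, for every $k\ge1$, one can find $\nu\ge c\,k\log(2k)$ and a distribution $Q$ on finitely many unit vectors whose $\nu$-sample satisfies
\[
\E\inf_\cb\sum_{i\le N}\min_j\|Y_i-c_j\|^2\le\nu\,(R^*-\gamma_0),\qquad\text{where } R^*=\inf_\cb Q\min_j\|u-c_j\|^2\le1 .
\]
\end{proposition}

The last lemma turns overfitting into a lower bound for all estimators and all trimming levels.

\begin{lemma}\label{lem:transfer}
Let $\phi_1$ be convex and $\mathcal C^1$ on a Euclidean space $E$, and let $Q$ be finitely supported in $E$. Assume that, for a $\nu$-sample from $Q$,
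\[
0\le r_1\le\inf_\cb Q\big(d_{\phi_1}(\cdot,\cb)\wedge4\big),\qquad \E\inf_\cb\sum_{i\le N}d_{\phi_1}(Y_i,\cb)\le\nu r_2 .
\]
Let $\phi(y,z)=\phi_1(y)+\|z\|^2$ on $E\times\R^D$. Then every estimator satisfies
\[
\sup_P\E\big[R_h(\hat\cb)-R^*_{k,h}\big]\ge h\Big(r_1-r_2-r_1\frac{nh}{\nu}\Big)-\frac{4k}{D},
\]
where $P$ ranges over the distributions on $\operatorname{supp}(Q)\times\bar B(0,3)$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:max}}

After projecting onto the span of the $x_i$, we may work in $\R^m$. For $w\in(\R^m)^k$, let $f(w)\in\R^n$ have coordinates $f_i(w)=\max_j\langle x_i,w_j\rangle$. Let $W=W(\sigma)$ attain the supremum, so that we must bound $\E\langle\sigma,f(W)\rangle$. Matrices of size $m\times m$ act on each of the $k$ blocks of $w$. Let $\Sigma=\frac1n\sum_ix_ix_i^\top$, with eigenvalues $\lambda_a$ and orthonormal eigenvectors $e_a$. Note that $\sum_a\lambda_a\le1$. Put
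\[
A_l=2^l\,\mathrm{Id}+4^l\,\Sigma,\qquad l\ge0 .
\]

Fix $L\ge1$ and set $V_{L+1}=W$. For $l=L,\dots,0$, draw $V_l$ from $V_{l+1}$, with fresh randomness, according to the coupling of Lemma \ref{lem:rd} for the matrix $A_l$. Set $V_{-1}=\E W$. Then $\sigma,V_{L+1},\dots,V_{-1}$ is a Markov chain. Consequently $(V_l)$ is a martingale for the filtration $\mathcal F_l$ generated by $V_{-1},\dots,V_l$. Its increments $D_l=V_{l+1}-V_l$ satisfy $\sum_l\E\|D_l\|^2\le k$ and, for $l\ge0$,
\begin{equation}\label{eq:subg}
\E\big[e^{\langle\lambda,D_l\rangle}\mid\mathcal F_l\big]\le e^{\langle\lambda,A_l^{-1}\lambda\rangle/4}.
\end{equation}

\emph{Step 1: information.} Let $I_l=I(V_{l+1};V_l)$, so that $I_{-1}=0$. Compare the minimizer $V_l$ with the competitor $V_{l-1}$. By data processing, $I(V_{l+1};V_{l-1})\le I_{l-1}$. The increments $D_l$ and $D_{l-1}$ are orthogonal. Hence $I_l\le I_{l-1}+\E\|D_{l-1}\|_{A_l}^2$, and therefore
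\[
\sum_{l=0}^L2^{-l}I_l\le2\sum_{l=0}^L\Big(\E\|D_{l-1}\|^2+2^l\,\E\|D_{l-1}\|_\Sigma^2\Big).
\]
The first terms in the bracket sum to at most $k$, and the second term is at most $k$ for $l=0$. Let $s_{ja}^2=\E\langle W_j,e_a\rangle^2$. For $l\ge1$, \eqref{eq:subg} gives
\[
2^l\lambda_a\,\E\langle D_{l-1,j},e_a\rangle^2\le\min\{2^l\lambda_as_{ja}^2,\ 2\cdot2^{-l}\}.
\]
The sum of the right side over $l$ is at most $4\sqrt{2\lambda_a}\,s_{ja}$. Moreover $\sum_{j,a}\sqrt{\lambda_a}\,s_{ja}\le k$ by Cauchy--Schwarz. We conclude that
\begin{equation}\label{eq:info}
\sum_{l=0}^L2^{-l}I_l\le16k .
\end{equation}

\emph{Step 2: approximation.} Let $\Delta_l=\E\|f(W)-f(V_l)\|^2$. We claim that
\begin{equation}\label{eq:approx}
\sum_{l=-1}^L2^l\Delta_l\le Cn\log(2k).
\end{equation}
Clearly $\Delta_{-1}\le4n$. Let $\Pi_r$ be the projection onto the eigenvectors with $\lambda_a>2^{-r}/k$. Fix $i$, and for $0\le r\le L$ write
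\[
y_{r,j}=\langle x_i,D_{r,j}\rangle=\xi_{r,j}+\zeta_{r,j},\qquad \xi_{r,j}=\langle\Pi_rx_i,D_{r,j}\rangle .
\]
By \eqref{eq:subg}, given $\mathcal F_r$ the variable $2^{r/2}\xi_{r,j}$ is sub-Gaussian with variance proxy
\[
v_r=\frac12\sum_{a:\ 2^r\lambda_a>1/k}\frac{\langle x_i,e_a\rangle^2}{1+2^r\lambda_a}\le\frac12 .
\]
For each $a$, at most $\log_2k+1$ values of $r$ satisfy $1/k<2^r\lambda_a\le1$. Thus $\sum_rv_r\le\frac12(\log_2k+3)$. A sub-Gaussian variable $Y$ with proxy $v\le1/2$ satisfies $\E e^{Y^2/2}\le(1-v)^{-1/2}\le e^v$. Successive conditioning then gives $\E\exp(\frac12\sum_r2^r\xi_{r,j}^2)\le\exp(\sum_rv_r)$ for each $j$, whence
\begin{equation}\label{eq:once}
\E\max_j\sum_r2^r\xi_{r,j}^2\le2\log k+2\sum_rv_r\le C\log(2k).
\end{equation}

Let $J$ and $J_l$ be the first indices that attain $f_i(W)$ and $f_i(V_l)$. Then, for $l\ge0$,
\[
\sum_{r\ge l}y_{r,J_l}\le f_i(W)-f_i(V_l)\le\sum_{r\ge l}y_{r,J}.
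\]
The index $J$ does not depend on $l$. So Young's convolution inequality gives
\[
\sum_{l\ge0}2^l\Big(\sum_{r\ge l}y_{r,J}\Big)^2\le12\sum_r2^ry_{r,J}^2 .
\]
The index $J_l$ is $\mathcal F_l$-measurable. So the $y_{r,J_l}$, $r\ge l$, are martingale differences, and
\[
\E\Big(\sum_{r\ge l}y_{r,J_l}\Big)^2\le2\sum_{r\ge l}\Big(2^{-r}v_r+\sum_j\E\zeta_{r,j}^2\Big).
\]
Together with \eqref{eq:once}, these bounds yield
\[
\sum_{l=0}^L2^l\,\E\big(f_i(W)-f_i(V_l)\big)^2\le C\log(2k)+28\sum_{r,j}2^r\,\E\zeta_{r,j}^2 .
\]
Finally we sum over $i$. The last double sum becomes
\[
n\sum_r2^r\,\E\|(\mathrm{Id}-\Pi_r)D_r\|_\Sigma^2\le\frac nk\sum_r\E\|D_r\|^2\le n,
\]
which proves \eqref{eq:approx}.

\emph{Step 3: chaining.} We have $\log\E e^{\langle\lambda,\sigma\rangle}\le\|\lambda\|^2/2$. The variational formula for relative entropy therefore gives $\E\|\E[\sigma\mid V_l]\|^2\le2I(\sigma;V_l)\le2I_l$. By the Markov property and Cauchy--Schwarz,
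\[
\E\langle\sigma,f(V_l)-f(V_{l-1})\rangle\le\sqrt{2I_l}\,\sqrt{2\Delta_l+2\Delta_{l-1}},\qquad 0\le l\le L .
\]
By \eqref{eq:info}, \eqref{eq:approx} and Cauchy--Schwarz again, the sum over $l$ is at most $C\sqrt{nk\log(2k)}$. It remains to treat the two ends of the chain. We have $\E\langle\sigma,f(V_{-1})\rangle=0$. Also $\E\langle\sigma,f(W)-f(V_L)\rangle\le\sqrt{n\Delta_L}$, which tends to $0$ as $L\to\infty$ by \eqref{eq:approx}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Set $T=3\kappa\Gamma$, and let $\mathcal F$ be the class of the functions $d_\phi(\cdot,\cb)\wedge t$ with $\cb\in\Omega^k$ and $0\le t\le T$. Let $Z=\sup_{\mathcal F}|(P-P_n)f|$. Denote by $\tilde P_n$ the empirical measure of the corrupted data and by $\tilde R_h$ its trimmed distortion.

\emph{Step 1: reduction to $\mathcal F$.} By Chernoff's bound, $P_n(\Omega\setminus K)\le\beta/4$ except with probability $e^{-\beta n/24}\1_{\eta>0}$. On this event, both $P$ and $\tilde P_n$ give $K$ a mass of at least $1-\beta/2\ge h$. Under either measure, a codebook located in $K$ then has trimmed distortion at most $h\Gamma$.

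Let $\cb$ be any codebook with $R_h(\cb)\le h\Gamma$ or $\tilde R_h(\cb)\le h\Gamma$. Its optimal trimming function keeps a mass of at least $h/2$ inside $K$. So $d_\phi(z,\cb)\le2\Gamma$ for some $z\in K$, and Lemma \ref{lem:harnack} gives $d_\phi(\cdot,\cb)\le T$ on $K$. Lemma \ref{lem:dual}, applied to both measures, now gives
\[
|R_h(\cb)-\tilde R_h(\cb)|\le\sup_{\mathcal F}|(P-\tilde P_n)f|\le Z+\varepsilon T .
\]
This applies to $\hat\cb$ and to a minimizing sequence for $R_h$. Hence
\begin{equation}\label{eq:reduction}
R_h(\hat\cb)-R^*_{k,h}\le2Z+2\varepsilon T,\qquad\text{and also}\qquad R_h(\hat\cb)\le hT .
\end{equation}
By (F1), it remains to bound $\E\sup_{\mathcal F}\sum_i\sigma_if(X_i)$. We condition on the sample and split the sum according to whether $X_i\in K$.

\emph{Step 2: points in $K$.} Fix $z\in K$. With the convention $0/0=0$, the identity \eqref{eq:three} reads $d_\phi(x,y)=\langle\Psi(x),w_y\rangle$ for $x\in K$, where
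\[
\Psi(x)=\Big(\frac{x-z}{\diam K},\,1,\,\frac{d_\phi(x,z)}{\Gamma}\Big),\qquad w_y=\Big(\diam K\cdot\big(\nabla\phi(z)-\nabla\phi(y)\big),\,d_\phi(z,y),\,\Gamma\Big).
\]
We have $\|\Psi(x)\|\le\sqrt3$. A center $y$ affects $f\in\mathcal F$ on $K$ only if $d_\phi(z',y)\le T$ for some $z'\in K$. In that case Lemma \ref{lem:harnack} at the point $z'$ gives
\[
d_\phi(z,y)\le4\Lambda,\qquad \|\nabla\phi(y)-\nabla\phi(z)\|\le\frac{\Gamma+T}{\delta}+\frac{2\Gamma}{\delta},
\]
so that $\|w_y\|\le8\Lambda$. The constant $t\le3\Lambda$ is also a linear form in $\Psi(x)$. Thus, on $K$, each $-f$ is a maximum of at most $k+1$ linear forms in $\Psi(x)$, of norm at most $8\Lambda$. By Theorem \ref{thm:max}, the points in $K$ contribute at most $C\Lambda\sqrt{nk\log(2k)}$.

\emph{Step 3: points outside $K$.} If there are $N$ such points, they contribute at most $TN$. For $d<\infty$, write $f=\int_0^t\1\{d_\phi(\cdot,\cb)>s\}\,ds$. Each of these sets is an intersection of $k$ half-spaces in the variable $(x,\phi(x))\in\R^{d+1}$. By (F3), the contribution is also at most $CT\sqrt{Ndk\log(2k)}$. Since $\E N=\eta n$, Jensen's inequality completes the proof of the general bound.

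\emph{Step 4: the Euclidean case.} We use the Gaussian kernel, as in \cite{AC}. We may assume $T>0$. There is a map $G$ from $H$ to the unit sphere of a Hilbert space such that $\langle G(x),G(y)\rangle=e^{-\|x-y\|^2/T}$. On the whole of $H$,
\[
d_\phi(x,\cb)\wedge t=-T\log\max\big\{e^{-t/T},\langle G(x),G(c_1)\rangle,\dots,\langle G(x),G(c_k)\rangle\big\}.
\]
The maximum involves $k+1$ linear forms in $(G(x),1)$. It takes values in $[1/e,1]$, where $-T\log$ is $eT$-Lipschitz. By (F2) and Theorem \ref{thm:max}, the whole sample contributes at most $CT\sqrt{nk\log(2k)}$. \qed

\subsection{Proof of Theorem \ref{thm:kmeans}}

Take $Q$ and $\nu$ from Proposition \ref{prop:overfit}, and let $\phi_1=\|\cdot\|^2$. Projecting the centers onto the unit ball shows that Lemma \ref{lem:transfer} applies with $r_1=R^*$ and $r_2=R^*-\gamma_0$. If $nh\le\gamma_0\nu/2$ and $D\ge16k/(h\gamma_0)$, it gives the lower bound $h\gamma_0/4$. The distributions involved are supported in $\bar B(0,4)$, so it suffices to rescale by $1/4$. \qed

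\subsection{Proof of Theorem \ref{thm:minimax}}

For the upper bound, take $K=\bar B(0,1)$ and $\delta=1$, so that $\eta=0$ and $\Lambda\le54$. Then take expectations in \eqref{eq:reduction} and use Step 2 of the proof of Theorem \ref{thm:main}.

For the lower bound, we build a divergence for which one codebook solves $s$ independent $k$-means problems, each scaled by $s^{-1/2}$. Take $Q$ on $\R^m$ and $\nu$ from Proposition \ref{prop:overfit}. Let $\mathcal C$ be a finite net of the unit ball that contains the support of $Q$. We choose it fine enough for the proposition to hold with centers in $\mathcal C$ and with $\gamma_0/2$ in place of $\gamma_0$. For $p\in\mathcal C$ let $w_p=(2p,-\|p\|^2)$. For $\omega\ge1$, define on $\R^{m+1}$ and on $(\R^{m+1})^s$ respectively
\[
\ell(v)=\frac1\omega\log\sum_{p\in\mathcal C}e^{\omega\langle v,w_p\rangle},\qquad \phi_1(y)=\frac1{\sqrt s}\sum_{b=1}^s\ell(y_b)+\frac{\|y\|^2}{\omega}.
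\]
The function $\phi_1$ is smooth and strictly convex, and $\|\nabla\phi_1(y)\|\le\sqrt5+2\|y\|/\omega$. Let $x^{(b)}$ be the vector equal to $(x,1)$ in block $b$ and to $0$ elsewhere. Let $Q_s$ be the law of $x^{(b)}$ when $x\sim Q$ and $b$ is uniform. Below, $o(1)$ refers to $\omega\to\infty$.

Consider any center $y$. The gradient $\nabla\ell(y_b)$ is an average of the $w_p$. Let $\bar p_b\in\bar B(0,1)$ be the corresponding average of the $p$. The tangent of $\ell$ at $y_b$ is at most $\ell(0)=o(1)$ at the origin. By convexity of $\|\cdot\|^2$, it is thus at most $2\langle x,\bar p_b\rangle-\|\bar p_b\|^2+o(1)$ at $(x,1)$. For $x\in\mathcal C$ we also have $\ell(x,1)\ge\|x\|^2$. The other terms of $\phi_1$ have non-negative divergences. Hence, uniformly in $y$,
\[
d_{\phi_1}(x^{(b)},y)\ge s^{-1/2}\|x-\bar p_b\|^2-o(1).
\]
Conversely, let $y=((p_1,1),\dots,(p_s,1))$ with $p_b\in\mathcal C$. The point $p_b$ is the unique maximizer of $p\mapsto\langle(p_b,1),w_p\rangle$. So the tangent of $\ell$ at $y_b$ converges to $\langle\cdot,w_{p_b}\rangle$, and
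\[
d_{\phi_1}(x^{(b)},y)=s^{-1/2}\|x-p_b\|^2+o(1).
\]

An $s\nu$-sample from $Q_s$ consists of one $\nu$-sample from $Q$ in each block, and the centers can be chosen separately in each block. Therefore Lemma \ref{lem:transfer} applies to $Q_s$ and $s\nu$, with
\[
r_1=R^*/\sqrt s-o(1),\qquad r_2=(R^*-\gamma_0/2)/\sqrt s+o(1).
\]
Choose $s=\lceil4nh/(\gamma_0\nu)\rceil$, and then take $\omega$ and $D$ large. The resulting lower bound is
\[
\frac{h\gamma_0}{8\sqrt s}\ge c\,h\min\Big\{1,\sqrt{\frac{k\log(2k)}{nh}}\Big\}.
\]
The distributions involved are supported in $\bar B(0,4)$, and $x\mapsto\phi(4x)/200$ belongs to $\Phi$. Rescaling finishes the proof. \qed

\section{Technical proofs for Section \ref{sec:proofs3}}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:rd}}

For a finitely supported probability $q$, let $Z_q(v)=\sum_uq(u)e^{-\|v-u\|_A^2}$. Project the atoms of $q$, in the norm $\|\cdot\|_A$, onto the convex hull of the values of $V$. This does not decrease $Z_q(V)$. For $q$ supported in this hull, the vectors $(Z_q(v))_v$ form the convex hull of a compact set in finite dimension, which is compact. So some $q$ maximizes $\E\log Z_q(V)$.

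Differentiating in the direction of a Dirac mass gives
\begin{equation}\label{eq:kkt}
\E\big[e^{-\|V-y\|_A^2}/Z_q(V)\big]\le1\quad\text{for all }y.
\end{equation}
The $q$-average of the left side is $1$, so equality holds on the support of $q$. Given $V$, let $U=u$ with probability $q(u)e^{-\|V-u\|_A^2}/Z_q(V)$. Then $U$ has law $q$, and
\[
I(V;U)+\E\|V-U\|_A^2=-\E\log Z_q(V).
\]
For any competitor $U'$ with law $q'$, the Gibbs variational formula bounds the same criterion from below by $-\E\log Z_{q'}(V)$. Hence $U$ is a minimizer. By Bayes' formula, \eqref{eq:kkt} states that
\[
\E\big[e^{\|V-u\|_A^2-\|V-y\|_A^2}\mid U=u\big]\le1 .
\]
The choice $y=u+A^{-1}\lambda/2$ gives the claim. \qed

\subsection{Proof of Lemma \ref{lem:transfer}}

Fix $y_0\in\operatorname{supp}(Q)$ and draw a $\nu$-sample from $Q$. If $N\ge1$, let
\[
P=\frac hN\sum_{i\le N}\delta_{(Y_i,0)}+\frac{1-h}{D}\sum_{r\le D}\delta_{(y_0,3e_r)} .
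\]
Keeping only the first part shows that $NR^*_{k,h}\le h\inf_\cb\sum_id_{\phi_1}(Y_i,\cb)$. Each center is at divergence less than $4$ from at most one of the points $(y_0,3e_r)$. Let $\hat\cb'$ be the projection of $\hat\cb$ on $E$. Lemma \ref{lem:dual} with $t=4$ gives
\[
NR_h(\hat\cb)\ge h\sum_{i\le N}\big(d_{\phi_1}(Y_i,\hat\cb')\wedge4\big)-\frac{4kN}{D}.
\]

Generate the $n$ observations by drawing the indices of their atoms. On average, at most $nh$ of the indices $i\le N$ are drawn. Given $N$ and the indices, the undrawn $Y_i$ have law $Q$ and are independent of $\hat\cb$. The last sum therefore has expectation at least $r_1(\nu-nh)$. Thus
\[
\E\big[N(R_h(\hat\cb)-R^*_{k,h})\big]\ge h\big(r_1(\nu-nh)-\nu r_2\big)-4k\nu/D,
\]
where the integrand is $0$ if $N=0$. The left side is at most $\nu\sup_P\E[R_h(\hat\cb)-R^*_{k,h}]$. \qed

\subsection{Proof of Proposition \ref{prop:overfit}}

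We use a configuration with very many tight clusters of size $M$, called lines, in which no much larger cluster is nearly as tight. It is constructed in Section \ref{sec:construction}.

\begin{lemma}\label{lem:geometry}
There are absolute constants $\gamma\in(0,1)$, $\rho\in(0,1)$ and $A\ge1$ with the following property. For every large integer $a$, there are a finite set $\X$ of unit vectors and a family of subsets of $\X$ of size $M=2^a$, called lines, such that:
\begin{itemize}
\item[(i)] Two lines share at most one point, and every point lies on the same number $\Delta$ of lines. The numbers $k_a=|\X|/M$ tend to infinity, $\log k_{a+1}\le C\log k_a$, and $c\log k_a\le\log\Delta\le M$.
\item[(ii)] Every point of a line is within squared distance $1-\rho-\gamma$ of the mean of that line.
\item[(iii)] Every $S\subset\X$ satisfies $\|\sum_{x\in S}x\|^2\le\rho|S|^2+AM|S|$.
\end{itemize}
\end{lemma}

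Because each point lies on many lines, a sparse sample can be covered by unexpectedly few of them. A similar effect underlies the lower bounds for $\varepsilon$-nets in \cite{KPW}.

\begin{lemma}\label{lem:cover}
Let $\theta\in(0,1/e)$. Let $\X$ be a finite set with a family of lines of size $M$. Assume that two lines share at most one point, and that every point lies on $\Delta$ lines, where $\log\Delta\le M$ and $\Delta$ is large enough in terms of $\theta$. Let $k\ge\theta|\X|/M$. Then there is $\nu\ge c_\theta|\X|\log(\Delta)/M$, with $c_\theta>0$ depending only on $\theta$, such that the following holds. Given a uniform $\nu$-sample, one can choose at most $k$ lines that leave on average at most $4\theta\nu$ sample points uncovered.
\end{lemma}

\begin{proof}
Set
\[
\varrho=\frac{\theta^2}{e\log(1/\theta)},\qquad r=\Big\lfloor\frac{\log\Delta}{2\log(e/\varrho)}\Big\rfloor\le M,\qquad \mu=\varrho r,\qquad \nu=\frac{\mu|\X|}{M}.
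\]
The multiplicities of the points of $\X$ in the sample are independent Poisson variables of mean $\mu/M$. A line contains exactly $r$ sample points with probability
\[
\pi=e^{-\mu}\mu^r/r!\ge(\varrho/e)^r\ge\Delta^{-1/2}.
\]
Given that one specified point of the line has multiplicity $1$, this probability becomes
\[
\pi'=\pi\,e^{\mu/M}(1-1/M)^{r-1}\,r/\mu\ge\pi/(e\varrho)\ge\pi .
\]

Select each line containing exactly $r$ sample points independently, with probability $q=\log(1/\theta)/(\pi'\Delta)\le1$. The expected number of selected lines is $q\pi\Delta|\X|/M\le\theta^2|\X|/M\le\theta k$. So it exceeds $k$ with probability at most $\theta$.

The lines through a point are otherwise disjoint. A point of multiplicity $1$ is therefore uncovered with probability $(1-q\pi')^\Delta\le\theta$. On average, at most $\nu\mu/M\le\theta\nu$ sample points have higher multiplicity. If more than $k$ lines are selected we discard them all, at an expected cost of at most $\theta\nu+\E|N-\nu|\le\theta\nu+\sqrt\nu\le2\theta\nu$.
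\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overfit}]
First let $k$ be larger than a suitable absolute constant. Put $\theta=\gamma/(4A+32)$, and take the largest $a$ with $k_a\le k$. Let $\X'$ be the union of $\lfloor k/(\theta k_a)\rfloor$ copies of $\X$, placed in orthogonal subspaces. Let $Q$ be uniform on $\X'$. Then $\theta\le kM/|\X'|\le2\theta$, and (iii) still holds for $\X'$.

A codebook splits $\X'$ into at most $k$ non-empty cells $S_j$. Replacing its centers by the cell means and using (iii), we get
\[
R^*\ge\min_{(S_j)}\Big(1-\frac1{|\X'|}\sum_j\frac{\|\sum_{x\in S_j}x\|^2}{|S_j|}\Big)\ge1-\rho-2A\theta .
\]
By (i), Lemma \ref{lem:cover} applies and gives $\nu\ge c\,k\log(2k)$. Use the means of the chosen lines as centers, completed by copies of the origin. By (ii), the expected total loss on the sample is at most $\nu(1-\rho-\gamma+16\theta)\le\nu(R^*-\gamma/2)$.

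For the remaining bounded values of $k$, let $Q$ be uniform on $2k$ orthonormal vectors, so that $R^*=1/2$. Take $\nu=1/4$. The optimal loss on the sample is at most $N\1_{N\ge2}\le N(N-1)$, whose mean is $\nu^2=\nu(R^*-1/4)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:geometry}}\label{sec:construction}

The points will be polynomials over the field $\F$ with $M=2^a$ elements. The inner product will combine the linearity test analysed in \cite{BCHKS} with a few random characters. Let $L$ be a power of two, chosen as a large absolute constant, and then let $a$ be large in terms of $L$. Put
\[
\epsilon=L^{-2},\qquad 2^{-u}=\epsilon^4,\qquad \delta=3\epsilon^2 .
\]
The size of a subset of $\F$ is always measured by its density.

\emph{Step 1: two spaces of polynomials.} For $\lambda\in\F$, let $t_\lambda(X)=\Tr(\lambda X)=\sum_{i<a}(\lambda X)^{2^i}$. This polynomial is additive in $\lambda$ and in $X$, and takes values in $\{0,1\}$ on $\F$. For $\lambda\ne0$ its zero set $Z_\lambda$ is an $\F_2$-hyperplane.

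Let $b=a-u$ and $p=\lfloor b/4\rfloor$. Let $\mathcal A$ be the set of integers in $[0,2^b)$ with at most $p$ ones in their binary expansion, and let $\mathcal B=\{j+2^i:j\in\mathcal A,\ 0\le i<a\}$. Let $\mathcal G$ and $\mathcal V$ be the $\F$-spans of the monomials $X^j$ with $j\in\mathcal A$ and $j\in\mathcal B$ respectively. Then $t_\lambda g\in\mathcal V$ for all $g\in\mathcal G$. Counting degrees shows that
\begin{equation}\label{eq:zeros}
\text{the zero set has density at most $\epsilon^4$ for $g\in\mathcal G\setminus\{0\}$, and at most $\tfrac12+\epsilon^4$ for $z\in\mathcal V\setminus\{0\}$.}
\end{equation}

For $i<b$, the number $j+2^i$ is less than $2^{b+1}$ and has at most $p+1$ ones. Since $\binom b{p+1}\le3\binom bp$, there are at most $8|\mathcal A|$ such integers. Hence $|\mathcal A|\le|\mathcal B|\le(u+8)|\mathcal A|$. The same count shows that $|\mathcal A|$ grows by a factor of at most $8$ when $a$ increases by one. Also $|\mathcal A|\to\infty$, and $|\mathcal A|\le M^{0.82}$ by the entropy bound on binomial sums. In particular,
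\begin{equation}\label{eq:sizes}
\log|\mathcal G|\le\log|\mathcal V|\le(u+8)\log|\mathcal G|,\qquad \log|\mathcal V|\le M,\qquad \log|\mathcal V|/a\to\infty .
\end{equation}

\emph{Step 2: the embedding.} Let $m=\lceil L^{7/2}\log|\mathcal V|\rceil$. Fix pairs $(\alpha_i,\xi_i)\in\F^2$, $i\le m$, to be chosen in Step 5. For a polynomial $z$, define
\[
\chi_i(z)=(-1)^{\Tr(\xi_iz(\alpha_i))},\qquad B(z)=\frac1m\sum_i\chi_i(z),
\]
\[
\psi_1(z)=\Pr_{\alpha,\alpha'\in\F}\big[z(\alpha)=z(\alpha')=z(\alpha+\alpha')=0\big],\qquad \psi=\psi_1+\epsilon^2B .
\]
The quantity $\psi_1(x+y)$ is the probability that $x$ and $y$ agree on a random triple. So it is an inner product of unit vectors attached to $x$ and $y$, and the same is true of $B(x+y)$. We may therefore identify $\mathcal V$ with a set $\X$ of unit vectors such that
\[
\langle x,y\rangle=\psi(x+y)/(1+\epsilon^2).
\]
These vectors are distinct by \eqref{eq:zeros}. Put
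\[
\tau=\frac14+\epsilon^2\Big(\frac12+\frac\epsilon4\Big),\qquad \rho=\frac{\tau+\epsilon^3/8}{1+\epsilon^2},\qquad \gamma=\frac{\epsilon^3/8}{1+\epsilon^2}.
\]

\emph{Step 3: the lines.} We first show that many $g\in\mathcal G$ satisfy $B(g)\ge\epsilon$, whatever the $\chi_i$ are. This is a moment argument familiar from small-bias codes. Let $g$ be uniform in $\mathcal G$ and let $r=\lceil16\epsilon^2m\rceil$. Any product of the characters $\chi_i$ has mean $0$ or $1$. Hence $\E B^{2r+1}\ge0$. Keeping only the products in which $r$ distinct indices appear twice each, we also get
\[
\E B^{2r}\ge m^{-2r}\binom mr\frac{(2r)!}{2^r}\ge\Big(\frac r{4m}\Big)^r\ge(2\epsilon)^{2r}.
\]
It follows that $\E B_+^{2r+1}\ge\frac12\E|B|^{2r+1}\ge\frac12(2\epsilon)^{2r+1}$. Since $B\le1$, this gives $\Pr(B\ge\epsilon)\ge\epsilon^{2r+1}$. By \eqref{eq:sizes} and $u=8\log_2L$,
\[
(2r+1)\log(1/\epsilon)\le100\,(u+8)L^{-1/2}\log L\cdot\log|\mathcal G|\le\tfrac12\log|\mathcal G| .
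\]
So the number $\Delta$ of non-zero $g\in\mathcal G$ with $B(g)\ge\epsilon$ is at least $|\mathcal G|^{1/2}-1$.

The lines are the cosets in $\mathcal V$ of the subgroups $S_g=\{t_\lambda g:\lambda\in\F\}$, for these $\Delta$ polynomials $g$. Each has $M$ elements. Suppose that $t_\lambda g=t_{\lambda'}g'\ne0$. Comparing zero sets and using \eqref{eq:zeros} gives $\lambda=\lambda'$, and hence $g=g'$. So two lines share at most one point. The rest of (i) follows from Step 1, because $\log_2k_a=a(|\mathcal B|-1)$.

Next, $\psi_1(t_\lambda g)\ge1/4$, because $t_\lambda g$ vanishes on a hyperplane. The average of $\chi_i(t_\lambda g)$ over $\lambda$ is at least $(1+\chi_i(g))/2$. So the average of $\psi$ over $S_g$ is at least $\tau+\epsilon^3/4$. If $\bar x$ is the mean of a line and $x$ is on that line, then $\langle x,\bar x\rangle=\|\bar x\|^2\ge\rho+\gamma$. This proves (ii).

\emph{Step 4: the structure of close pairs.} Say that a non-zero $z\in\mathcal V$ has \emph{pattern} $\lambda\ne0$ if its zero set differs from $Z_\lambda$ on a set of density at most $\delta$. There is at most one such $\lambda$. Call $(x,y)\in\mathcal V^2$ an \emph{edge} if $x\ne y$ and $\psi(x+y)>\tau$. We claim that
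\begin{equation}\label{eq:edge}
\text{if $(x,y)$ is an edge, then $x+y$ has a pattern and $B(x+y)\ge\tfrac12+\tfrac\epsilon5$.}
\end{equation}
Let $Z$ be the zero set of $z=x+y$, and let $\hat Z(\lambda)=\E_\alpha\1_Z(\alpha)(-1)^{t_\lambda(\alpha)}$. For $\lambda\neq0$, the number $\frac12-\hat Z(\lambda)$ is the density of $Z\triangle Z_\lambda$. We have $\hat Z(0)\le\frac12+\epsilon^4$ and $\sum_{\lambda\ne0}\hat Z(\lambda)^2\le\frac14$. Hence
\[
\psi_1(z)=\sum_\lambda\hat Z(\lambda)^3\le\frac18+\epsilon^4+\frac14\max_{\lambda\ne0}\hat Z(\lambda)_+\le\frac14+\epsilon^4 .
\]
For an edge, $\psi_1(z)>\frac14-\frac{\epsilon^2}2$, which forces $\hat Z(\lambda)\ge\frac12-\delta$ for some $\lambda\ne0$. Moreover $B(z)>\frac12+\frac\epsilon4-\epsilon^2$. This proves \eqref{eq:edge}.

We also claim that, for any $x,x'\in\mathcal V$,
\begin{equation}\label{eq:cherry}
\text{at most $2M$ points $y$ are such that $x+y$ and $x'+y$ have distinct patterns.}
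\end{equation}
Take two such points $y$ and $\tilde y$ for which $x+y$ and $x+\tilde y$ have the same pattern $\lambda$. Let $\lambda'$ and $\tilde\lambda'$ be the patterns of $x'+y$ and $x'+\tilde y$. Then $y=\tilde y$ on $Z_\lambda$, outside a set of density $2\delta$. So $(Z_{\lambda'}\triangle Z_{\tilde\lambda'})\cap Z_\lambda$ has density at most $4\delta<1/4$. This forces $\tilde\lambda'\in\{\lambda',\lambda'+\lambda\}$. If $\tilde\lambda'=\lambda'$, then $y+\tilde y$ vanishes on $Z_\lambda\cup Z_{\lambda'}$ outside a set of density $4\delta$. This union has density $3/4$, so $y=\tilde y$ by \eqref{eq:zeros}. Each $\lambda$ thus accounts for at most two points, and \eqref{eq:cherry} follows.

\emph{Step 5: choice of the characters.} Call $(x_1,\dots,x_L,y_1,\dots,y_L)\in\mathcal V^{2L}$ \emph{regular} if the $L^2$ sums $x_l+y_{l'}$ are distinct and have a common pattern $\lambda$. This notion does not involve the characters. Draw the $(\alpha_i,\xi_i)$ independently and uniformly, so that $\E[\chi_i(z)\mid\alpha_i]=\1\{z(\alpha_i)=0\}$. For a regular tuple, set
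\[
W_i=\1\{\alpha_i\notin Z_\lambda\}\,\frac1{L^2}\sum_{l,l'}\chi_i(x_l+y_{l'})\in[-1,1].
\]
Then $0\le\E W_i\le\delta$. Adding two different sums $x_l+y_{l'}$ gives a non-zero element of $\mathcal V$ that vanishes on $Z_\lambda$ outside a set of density $2\delta$. By \eqref{eq:zeros}, its zeros outside $Z_\lambda$ have density at most $2\delta+\epsilon^4$. Therefore
\[
\E W_i^2\le L^{-2}+2\delta+\epsilon^4\le2\epsilon .
\]
By Bernstein's inequality, with a constant $c$ that does not depend on $L$,
\[
\Pr\Big(\frac1m\sum_iW_i\ge\frac\epsilon{10}\Big)\le e^{-c\epsilon m}\le|\mathcal V|^{-cL^{3/2}} .
\]
There are at most $|\mathcal V|^{2L}$ regular tuples, so a union bound over them succeeds when $L$ is large. By Hoeffding's inequality and $m/a\to\infty$, with probability tending to $1$ every hyperplane $Z_\lambda$ contains at most $(\frac12+\frac\epsilon{10})m$ of the $\alpha_i$. Fix an outcome with both properties. For every regular tuple, the average of the $B(x_l+y_{l'})$ is then less than $\frac12+\frac\epsilon5$. By \eqref{eq:edge},
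\begin{equation}\label{eq:nobiclique}
\text{no regular tuple has all its pairs $(x_l,y_{l'})$ as edges.}
\end{equation}

\emph{Step 6: proof of (iii).} We count complete bipartite subgraphs, as in \cite{KST}. Let $S\subset\mathcal V$ be non-empty, and let $\vartheta$ be the proportion of edges in $S^2$. Draw $x_1,\dots,x_L,y_1,\dots,y_L$ independently and uniformly from $S$. By Jensen's inequality, applied twice, all the pairs $(x_l,y_{l'})$ are edges with probability at least $\vartheta^{L^2}$. By \eqref{eq:edge} and \eqref{eq:nobiclique}, one of two things must then happen.
\begin{itemize}
\item Two of the sums $x_l+y_{l'}$ coincide. This has probability at most $L^4/|S|$.
\item Two sums that share a summand have distinct patterns. By \eqref{eq:cherry}, this has probability at most $2L^3\cdot2M/|S|$.
\end{itemize}
Hence $\vartheta^{L^2}\le5L^4M/|S|$. Since $\psi\le2$, the average of $\psi(x+y)$ over $S^2$ is at most $\tau+2\vartheta+2/|S|$. This is at most $\tau+\epsilon^3/8$ as soon as $|S|\ge AM$, for a constant $A$ that depends only on $L$. In that case $\|\sum_{x\in S}x\|^2\le\rho|S|^2$. If instead $|S|<AM$, then $\|\sum_{x\in S}x\|^2\le|S|^2\le AM|S|$. \qed

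\begin{thebibliography}{99}
\small
\bibitem{AC} G. Appert and O. Catoni. New bounds for $k$-means and information $k$-means. arXiv:2101.05728, 2021.
\bibitem{AAV} A. Asadi, E. Abbe and S. Verd\'u. Chaining mutual information and tightening generalization bounds. \emph{NeurIPS}, 2018.
\bibitem{AK} I. Attias and A. Kontorovich. Fat-shattering dimension of $k$-fold aggregations. \emph{J. Mach. Learn. Res.} 25, 2024.
\bibitem{Ban} A. Banerjee, S. Merugu, I. Dhillon and J. Ghosh. Clustering with Bregman divergences. \emph{J. Mach. Learn. Res.} 6, 2005.
\bibitem{BLL} P. Bartlett, T. Linder and G. Lugosi. The minimax distortion redundancy in empirical quantizer design. \emph{IEEE Trans. Inform. Theory} 44, 1998.
\bibitem{BCHKS} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi and M. Sudan. Linearity testing in characteristic two. \emph{IEEE Trans. Inform. Theory} 42, 1996.
\bibitem{BDL} G. Biau, L. Devroye and G. Lugosi. On the performance of clustering in Hilbert spaces. \emph{IEEE Trans. Inform. Theory} 54, 2008.
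\bibitem{BEHW} A. Blumer, A. Ehrenfeucht, D. Haussler and M. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM} 36, 1989.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BFL} C. Br\'echeteau, A. Fischer and C. Levrard. Robust Bregman clustering. \emph{Ann. Statist.} 49, 2021. Numbering as in arXiv:1812.04356.
\bibitem{CLS} V. Cohen-Addad, S. Lattanzi and C. Schwiegelshohn. Almost optimal PAC learning for $k$-means. \emph{STOC}, 2025.
\bibitem{Csi} I. Csisz\'ar. On an extremum problem of information theory. \emph{Studia Sci. Math. Hungar.} 9, 1974.
\bibitem{CGM} J. Cuesta-Albertos, A. Gordaliza and C. Matr\'an. Trimmed $k$-means: an attempt to robustify quantizers. \emph{Ann. Statist.} 25, 1997.
\bibitem{EA} D. Eisenstat and D. Angluin. The VC dimension of $k$-fold union. \emph{Inform. Process. Lett.} 101, 2007.
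\bibitem{FMN} C. Fefferman, S. Mitter and H. Narayanan. Testing the manifold hypothesis. \emph{J. Amer. Math. Soc.} 29, 2016.
\bibitem{Fis} A. Fischer. Quantization and clustering with Bregman divergences. \emph{J. Multivariate Anal.} 101, 2010.
\bibitem{KKZ} Y. Klochkov, A. Kroshnin and N. Zhivotovskiy. Robust $k$-means clustering for distributions with two moments. \emph{Ann. Statist.} 49, 2021.
\bibitem{KPW} J. Koml\'os, J. Pach and G. Woeginger. Almost tight bounds for $\varepsilon$-nets. \emph{Discrete Comput. Geom.} 7, 1992.
\bibitem{KST} T. K\H{o}v\'ari, V. S\'os and P. Tur\'an. On a problem of K. Zarankiewicz. \emph{Colloq. Math.} 3, 1954.
\bibitem{Liu} J. Liu. Simple and sharp generalization bounds via lifting. arXiv:2508.18682, 2025.
\bibitem{Paul} D. Paul, S. Chakraborty, S. Das and J. Xu. Uniform concentration bounds toward a unified framework for robust clustering. \emph{NeurIPS}, 2021.
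\bibitem{RU} R. T. Rockafellar and S. Uryasev. Conditional value-at-risk for general loss distributions. \emph{J. Banking Finance} 26, 2002.
\bibitem{vH} R. van Handel. Chaining, interpolation, and convexity. \emph{J. Eur. Math. Soc.} 20, 2018.
\bibitem{ZTL} R. Zhou, C. Tian and T. Liu. Stochastic chaining and strengthened information-theoretic generalization bounds. arXiv:2201.12192, 2022.
\end{thebibliography}

\end{document}
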